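\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rm}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\un}{\mathbf 1}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{On the stability of two imaging functionals:\\
a corrected theorem by spherical means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the stability estimates of Bal, Pinaud and Ryzhik for a
wave-based and a correlation-based imaging functional in a random medium.
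Their main theorem is false as stated: the variance that the medium
induces in the wave-based image lacks a factor that vanishes with the
correlation length. We prove a corrected theorem, with matching upper and
lower bounds for the means, variances and signal-to-noise ratios at the
source, in the whole range of parameters and for both short-range and
long-range media. The proof reduces the functionals to one-dimensional
integrals. It uses neither the Wigner equation nor stationary phase.
\end{abstract}

\section{Introduction}
A source in a weakly heterogeneous medium can be imaged by
back-propagating the recorded field, or by back-propagating its local
correlations as in coherent interferometry \cite{BPT}. We call the two
functionals wave-based (WB) and correlation-based (CB). Their fluctuations
are compared in \cite{BGPT} for a random travel time model, and the
fluctuations of the Wigner transform, on which the CB functional is built,
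are studied in \cite{BP,GS}. Bal, Pinaud and Ryzhik \cite{BPR} consider a
correlation length no larger than the wavelength. Their Theorem 2.1 gives
the orders of the variances and signal-to-noise ratios (SNR) in the single
scattering approximation, by formal expansions of oscillatory integrals in
up to eighteen variables. We refer throughout to the arXiv version, and we
know of no other derivation.

That theorem cannot be proved as stated, because it is false.
Proposition \ref{varW} refutes it in a few lines. The missing factor is the
one that corrector theory in homogenization would suggest
\cite{Bal,Jing,JP}. We therefore determine the correct orders, which
contain the estimates of \cite{BPR} at the source wherever these are valid.

The model and the questions are those of \cite{BPR}, where variances are
also written as integrals against the power spectrum. The simplification
comes from two observations. First, the wavenumber integral in the CB
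functional is a Fourier inversion and can be done exactly. Second, at the
source both functionals are invariant under rotations, so they see only the
spherical means of the medium. The scattered field is then given by
d'Alembert's formula, and each variance is a weighted $L^2$ norm of a sine
transform. The method of spherical means is classical
\cite[\S2.4]{Evans}. Beyond elementary Fourier analysis we use only Pitt's
inequality \cite{Beckner}.

Section \ref{main} gives the setting and the theorem, and says which
assertions of \cite{BPR} are confirmed, corrected or left open. Section
\ref{func} defines the functionals. The estimates are stated in Sections
\ref{secCB} and \ref{secWB} and proved in Section \ref{proofs}. Section
\ref{conc} concludes.

\section{Setting and main results}\label{main}
\subsection{Wave propagation and measurement setting}
The central wavelength $\lambda$ is our unit of length, so the region
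$|z|\le\mu\eps$ of \cite{BPR} becomes $|z|\le\mu$. The field $\bu=(\bv,p)$
solves, in $\Rm^3$,
\[
\partial_t\bv+\nabla p=0,\qquad
(1+\sigma_0V(x/\eta))\,\partial_tp+\nabla\cdot\bv=0,
\]
with $\bv(0)=0$ and
\[
p(0,x)=p_0(x)=\mu\int_{\Rm^3}g\big(\mu(|k|-k_0)\big)e^{-ik\cdot x}dk,
\qquad k_0>0.
\]
Here $\eta=\ell_c/\lambda$ is the correlation length and $\mu$ is the width
of the pulse. The random field $V$ is stationary and centered, with power
spectrum $S(k)|k|^{-\delta}$, $0\le\delta<2$. The field is recorded at time
$T=1/\eps=L/\lambda$, where $L$ is the distance to the detector. As in all
the variance computations of \cite{BPR}, the detector is replaced by
$\Rm^3$. The data contain a centered noise $\sigma_n\bn$, independent of
$V$, with $\E\{n_i(x)n_j(y)\}=\Phi(x-y)$. Correlations are computed over
$N$ wavelengths ($N_C$ in \cite{BPR}) with the window $X(|y|^2/N^2)$, where
$X$ is smooth, $X(0)=1$ and $X=0$ on $[1,\infty)$.

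The functions $g,S,\Phi$ are Schwartz and $S,\Phi$ are radial; in
particular $V$ and $\bn$ have smooth versions. Lower bounds require some
nondegeneracy, which \cite{BPR} leaves implicit. We assume
\[
g\ge0,\quad g\not\equiv0,\qquad S>0,\qquad\hat\Phi>0,\qquad X'\le0.
\]
Every such spectrum is that of a bounded field, for instance a multiple of
$\cos(k\cdot x+\vartheta)$ with $k$ and $\vartheta$ random. The parameters
range over
\begin{equation}\label{range}
0<\eta\le1,\qquad1\le N\le T,\qquad\mu\ge C_0,\qquad\eps\mu^2\le1/C_0,
\end{equation}
with $C_0$ large. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend
only on $g,k_0,S,\delta,\Phi,X$. We write $o(1)$ for a quantity that tends
to zero as $C_0\to\infty$, uniformly in \eqref{range}, and $\wedge$, $\vee$
for minimum and maximum.

\subsection{Results}
Let $V^C,V^W$ be the variances of the CB and WB functionals $I^C,I^W$ due
to the medium, and $V^C_n,V^W_n$ those due to the noise. Each SNR is the
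mean at $z=0$ divided by the corresponding standard deviation. The mean
free path $\Sigma^{-1}$ enters only through a prefactor. Set
\[
h=\eps N^2,\qquad\nu=h\wedge\mu,\qquad\theta=\nu^2\wedge\nu,\qquad
\Lambda_\eta=\int_\eps^{1/\eta}\frac{d\xi}{\xi^\delta},\qquad
\Lambda=\Lambda_1=\int_1^T\rho^{\delta-2}d\rho.
\]
The CB functional reads the data in a spherical shell of thickness about
$h$, and $\nu$ is the thickness of the part occupied by the pulse. The
factor $\Lambda$ is of order $1$, $|\log\eps|$ or $\eps^{1-\delta}$ for
$\delta<1$, $\delta=1$ or $\delta>1$.

\begin{theorem}\label{theo}
Let $\Gamma=\theta+(\theta/\mu)^4\Lambda+\eps^4\Lambda_\eta$. If $C_0$ is
large enough, the functionals of Section \ref{func} satisfy, throughout
\eqref{range},
\begin{align*}
\E\{I^C\}(0)&\sim e^{-\Sigma L}\eps\nu,&
\E\{I^W\}(0)&\sim e^{-\Sigma L/2},\\
V^C(0)&\sim e^{-2\Sigma L}\sigma_0^2\eta^{3-\delta}\eps^2\Gamma,&
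V^W(0)&\sim e^{-\Sigma L}\sigma_0^2\eta^{3-\delta},\\
V^C_n(0)&\sim e^{-\Sigma L}\sigma_n^2\eps^2\theta,&
V^W_n(z)&\sim\sigma_n^2\quad\text{for all }z.
\end{align*}
For $|z|\ge\mu$, and $|z|\le T/2$ in the first inequality,
\[
V^C_n(z)\lesssim\frac{\mu\vee h}{|z|}V^C_n(0),\qquad
V^W(z)\lesssim\frac{\mu}{|z|}\sup_{|z'|\le1/k_0}V^W(z').
\]
For each functional $SNR_{tot}\sim SNR\wedge SNR_n$, where
\begin{align*}
SNR^C&\sim\frac{1}{\sigma_0\eta^{(3-\delta)/2}}\frac{\nu}{\sqrt\Gamma},&
SNR^W&\sim\frac{1}{\sigma_0\eta^{(3-\delta)/2}},\\
SNR^C_n&\sim\frac{e^{-\Sigma L/2}}{\sigma_n}\sqrt{1+\nu},&
SNR^W_n&\sim\frac{e^{-\Sigma L/2}}{\sigma_n}.
\end{align*}
\end{theorem}

\paragraph{Comparison with \cite{BPR}: the WB functional.}
The orders of $V^W_n$ and $SNR^W_n$ are confirmed. The assertions
$V^W(0)\sim e^{-\Sigma L}\sigma_0^2$ and $SNR^W\sim1/\sigma_0$ hold for
$\eta\sim1$ and fail as $\eta\to0$. The error is in the formula for the
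Fourier transform of the scattered pressure in \cite[\S6.4]{BPR}, where the
factor $|k-p|^2/|k|$ is replaced by $|k|$. The two differ by a factor
$\eta^2$ at the frequencies that dominate that computation.

\paragraph{Comparison with \cite{BPR}: the CB functional.}
The assertion $V^C_n(0)\sim e^{-\Sigma L}\sigma_n^2\eps^4N^4$ holds exactly
when $N\lesssim\eps^{-1/2}$. This threshold is visible in
\cite[\S6.3]{BPR}, where a term of size $\sqrt\eps$ is dropped inside a
filter of width $1/N$. For $V^C(0)$, two inequivalent formulas are stated.
The larger one reads
\[
e^{-2\Sigma L}\sigma_0^2\,\eps^2h^2\Big(
\big[\eta^{3-\delta}\eps^{(1-\delta)\wedge0}\mu^{-2}(\mu\wedge T/N)^4\big]
\vee\eta^{(3-\delta)\wedge2}\Big).
\]
Since $\eps^2\le\theta\le h^2$ and $(\theta/\mu)^4\le h^2/\mu^2$, Theorem
\ref{theo} shows that this is an upper bound when $\delta\ne1$. It is too
large by a factor $\mu^2$ when $N=\eta=1$ and $\delta=0$.

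One difference of method matters here. For $\E\{I^C\}$ and $V^C$ only,
\cite{BPR} replaces the Wigner transform of the source by a function
$\mu w_0(x/\mu,\mu(|k|-k_0))$. Its mass is of order $\mu^3$, whereas
$\|p_0\|_{L^2}^2\sim\mu$, so it does not approximate that transform. We
keep the source $p_0$ in every term and make no claim about the substitute,
which plays no part in the counterexample above.

\paragraph{Localization.}
In \cite{BPR}, $V^W$, $V^C_n$ and $V^C$ are said to be ``mostly supported''
in $|z|\le\mu$. The theorem gives a quantitative form of this for $V^W$,
and for $V^C_n$ when $h\lesssim\mu$. We do not estimate $V^C(z)$ for
$z\ne0$.

\section{Imaging functionals and models}\label{func}
\subsection{Expression of the functionals}
With $G_t(x)=\delta_0(t-|x|)/(4\pi|x|)$, the WB functional is
$I^W=\partial_tG_t|_{t=T}*p$. Its Fourier multiplier is $\cos(T|k|)$. The
CB functional of \cite[\S3.2]{BPR} projects the windowed Wigner transform
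at $(z+T\hat k,k)$ on the mode $(\hat k,1)/\sqrt2$, where $\hat k=k/|k|$,
and integrates in $k$. Thus $I^C(z)=Q_z(\bu,\bu)$ for the symmetric form
\begin{equation}\label{Q}
Q_z(\bu_1,\bu_2)=\frac1{2(2\pi)^3}\int dk\int dy\,\cos(k\cdot y)\,
X\Big(\frac{|y|^2}{N^2}\Big)U_1(x_-)U_2(x_+),
\end{equation}
where $\omega=\hat k$, $U_i=p_i+\omega\cdot\bv_i$ and
$x_\pm=z+T\omega\pm y/2$.

\subsection{Model for the measurements}
Let $\bu_B$ be the solution for $\sigma_0=0$. The singly scattered field
$\bu_S$ solves
\[
\partial_t\bv_S+\nabla p_S=0,\qquad
\partial_tp_S+\nabla\cdot\bv_S=-V(x/\eta)\,\partial_tp_B,\qquad\bu_S(0)=0.
\]
Following \cite[\S3.3]{BPR}, the data at time $T$ are
$e^{-\Sigma L/2}(\bu_B+\sigma_0\bu_S)+\sigma_n\bn$, and terms quadratic in
the fluctuations are discarded:
\[
I^C(z)=e^{-\Sigma L}Q_z(\bu_B,\bu_B)
+2e^{-\Sigma L}\sigma_0Q_z(\bu_B,\bu_S)
+2e^{-\Sigma L/2}\sigma_nQ_z(\bu_B,\bn).
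\]
We take this model as given and make no further approximation.

\subsection{Spherical means}
For a field $\bu$, let $P(r)/r$ and $Z(r)/r$ be the means of $p$ and
$\hat x\cdot\bv$ over the sphere $|x|=r$. The source is
$p_0=\psi(r)/r$, with
\[
\psi(s)=\int_0^\infty\sin(\xi s)\,d\gamma(\xi),\qquad
d\gamma=4\pi\mu\,\xi\,g(\mu(\xi-k_0))\,d\xi.
\]
The measure $\gamma$ has mass $A\sim1$, and
$\int|\xi-k_0|^id\gamma\lesssim\mu^{-i}$. Let
$\Psi=-\int\xi^{-1}\cos(\xi s)d\gamma$, so that $\Psi'=\psi$, and let
$w(s)=(1+|s|/\mu)^{-3}$. For each fixed $i\ge0$,
\begin{equation}\label{psi}
|\psi^{(i)}|\lesssim w,\qquad|\Psi|\lesssim w^{2/3}\le(1+|s|)w,\qquad
\psi^{(i)}(s)=A\,\partial_s^i\sin(k_0s)+O\Big(\frac{1+|s|}\mu\Big).
\end{equation}
The last bound follows from the moments of $\gamma$. For the first,
$\psi^{(i)}$ is a multiple of the Fourier transform on $\Rm$ of
$\mu\xi^{i+1}g(\mu(|\xi|-k_0))$. This function has $L^1$ norm $O(1)$, and
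its third derivative is a measure of mass $O(\mu^3)$. For $\Psi$, take
$i=-1$ and two derivatives.

By d'Alembert's formula,
\begin{equation}\label{ball}
P_B=\frac{\psi(r-t)+\psi(r+t)}2,\qquad
P_B+Z_B=\psi(r-t)+\frac{\Psi(r+t)-\Psi(r-t)}{2r}.
\end{equation}
At $t=T$ and $r\ge T/2$, the functions $P_B,Z_B$ and their derivatives are
therefore $O(w(r-T))$. Put $F=\partial_tP_B$. Since $\psi$ is odd,
\begin{equation}\label{F}
F(0,\rho)=0,\qquad|\partial_t^iP_B(t,\rho)|\lesssim\rho\wedge1.
\end{equation}
Let $\bar V(\rho)$ be the mean of $V(x/\eta)$ over $|x|=\rho$. The function
$\Theta=\int_0^tP_S$ solves $(\partial_t^2-\partial_r^2)\Theta=-\bar VF$
with zero initial data. Hence, for $r\ge t$,
\begin{equation}\label{born}
\begin{gathered}
\Theta(t,r)=-\frac12\int_{r-t}^{r+t}\bar V(\rho)
\big[P_B(t-|r-\rho|,\rho)-\psi(\rho)\big]d\rho,\\
P_S=\partial_t\Theta,\qquad Z_S=-\partial_r\Theta+\Theta/r.
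\end{gathered}
\end{equation}
Away from the source we use the coordinates $r=|x|$, $\rho=|x-z|$, in which
\begin{equation}\label{bip}
dx=2\pi r\rho\,dr\,d\rho/|z|,\qquad|r-\rho|\le|z|\le r+\rho.
\end{equation}

\subsection{Variance of a linear functional}
For a compactly supported kernel $K$,
\begin{equation}\label{var}
\E\Big|\int V(x/\eta)K(x)dx\Big|^2=\frac{\eta^{3-\delta}}{(2\pi)^3}
\|K\|_S^2,\qquad\|K\|_S^2=\int S(\eta k)|k|^{-\delta}|\hat K|^2dk.
\end{equation}
Let $[K]_M^2=\int_{|k|\le M}|k|^{-\delta}|\hat K|^2dk$ and
$[K]=[K]_\infty$. For fixed $M\ge1$ and all $\eta\le1$,
\begin{equation}\label{norms}
[K]_M\lesssim\|K\|_S\lesssim[K]\lesssim[K]_M+\|K\|_{L^2}.
\end{equation}
The functional $\int_0^\infty\rho\bar V(\rho)j(\rho)d\rho$ has kernel
$K=j(|x|)/(4\pi|x|)$, and we then write $[j]$ for $[K]$, and so on. In this
case
\[
\hat K(k)=\frac{\tilde j(|k|)}{|k|},\qquad
\tilde j(\xi)=\int_0^\infty j(\rho)\sin(\xi\rho)d\rho,\qquad
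[j]^2=4\pi\int_0^\infty\xi^{-\delta}|\tilde j|^2d\xi.
\]

\begin{lemma}\label{tools}
{\rm(i)} $[K]^2\lesssim\int|x-z|^\delta K^2dx$ for every $z$. In particular
$[j]^2\lesssim\int\rho^\delta j^2d\rho$.

{\rm(ii)} If $j$ is supported in $[0,3T]$ and $J(\rho)=\int_\rho^\infty j$,
then
\[
[j]^2\lesssim\|j\|_{L^2}^2+\big(\Lambda\|j\|_{L^1}^2\big)\wedge
\|J\|_{L^2}^2.
\]

{\rm(iii)} Let $j$ be a compactly supported distribution and $d>0$. Suppose
that $\int_0^\infty(1+\xi)^{-6}|\tilde j|^2\lesssim d^2$ and
$|\langle j,\phi\rangle|\gtrsim d\|\phi\|_{H^4}$ for some nonzero
$\phi\in C_c^\infty(0,\infty)$. Then $\int_0^M|\tilde j|^2\gtrsim d^2$ for
some $1\le M\lesssim1$.

{\rm(iv)} Let $\delta\ge1$, $d>0$, and let $Y$ be a fixed smooth function
on $S^2$. If $\int_{S^2}K(r\omega)Y(\omega)d\omega\ge d/r^2$ for
$T^{2/3}\le r\le T/2$, then $[K]^2\gtrsim d^2\Lambda$.
\end{lemma}

\section{Analysis of the CB functional}\label{secCB}
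Define
\[
B(f_1,f_2)=2f_1'f_2'-f_1''f_2-f_1f_2'',\qquad
m(s)=X\big((8Ts+4s^2)/N^2\big),\quad s\ge0.
\]
The weight $m$ is nonincreasing, $m(0)=1$, $m=0$ for $s\ge h/8$, and
$|m'|\lesssim1/h$. So $m\ge1/2$ on an interval $[0,ch]$. We often use
\begin{equation}\label{w}
\eps\le h\le T,\qquad\int_0^hw\lesssim\nu,\qquad
\eps\int_0^h(1+s)w\,ds\lesssim\nu_*:=\eps\nu(1+\nu),\qquad
\theta\sim\frac{\nu^2}{1+\nu}.
\end{equation}

\begin{lemma}\label{red}
Let $B_\omega$ be the form $B$ with derivatives in the direction $\omega$.
For smooth fields, with $U_1$ evaluated at $x_-$, $U_2$ at $x_+$, and
$X,X'$ at $|y|^2/N^2$,
\begin{equation}\label{local}
Q_z(\bu_1,\bu_2)=\frac1{64\pi^2}\int_{S^2}\int_{y\perp\omega}
\Big[XB_\omega(U_1,U_2)-\frac{8X'}{N^2}U_1U_2\Big]dy\,d\omega.
\end{equation}
At the source, with $P$ and $Z$ evaluated at $r=T+s$,
\begin{equation}\label{oned}
2TQ_0(\bu_B,\bu)=\int_0^{h/8}\Big[mB(\psi,P+Z)
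+\sum_{i=0}^2\big(a_iP^{(i)}+b_iZ^{(i)}\big)\Big]ds,
\end{equation}
where $a_i,b_i$ do not depend on $\bu$ and are $O(\eps(1+s)w)$. The total
coefficient $q=b_2-m\psi$ of $Z''$ satisfies $|q|+|q'|\lesssim w$,
$|q(0)|\sim\eps$ and $q(h/8)=0$.
\end{lemma}

\subsection{Average of the functional}
Let $\calE=\frac12B(\psi,\psi)=\psi'^2-\psi\psi''$. The moments of $\gamma$
give $\psi''+k_0^2\psi=O(1/\mu)$, so
$\calE=\psi'^2+k_0^2\psi^2+O(w/\mu)$. By \eqref{psi}, the sum of squares is
$O(w)$ everywhere and $\gtrsim1$ on an interval $[0,c\mu]$. Thus
$\int m\calE\sim\nu$. Since $\nu_*=o(\nu)$, \eqref{ball} and \eqref{oned}
give
\begin{equation}\label{meanC}
\E\{I^C\}(0)=e^{-\Sigma L}\eps\Big(\int_0^\infty m\calE\,ds+O(\nu_*)\Big)
\sim e^{-\Sigma L}\eps\nu.
\end{equation}

\subsection{Variance of the functional}
\begin{proposition}\label{varC}
We have
$V^C(0)\sim e^{-2\Sigma L}\sigma_0^2\eta^{3-\delta}\eps^2\Gamma$.
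\end{proposition}
The three terms of $\Gamma$ come from scattering near the source, from the
random delay of the pulse, and from the medium on the sphere $|x|=T$.

\begin{proposition}\label{varCn}
We have $V^C_n(0)\sim e^{-\Sigma L}\sigma_n^2\eps^2\theta$, and
$V^C_n(z)\lesssim V^C_n(0)(\mu\vee h)/|z|$ for $0<|z|\le T/2$.
\end{proposition}

\section{Analysis of the WB functional}\label{secWB}
\subsection{Average of the functional}
Since $(G_t*p)(0)=P(t)$, we have $I^W(0)=P'(T)$. By \eqref{psi} and
\eqref{ball},
\begin{equation}\label{meanW}
\E\{I^W\}(0)=\tfrac12e^{-\Sigma L/2}\big(\psi'(0)+\psi'(2T)\big)
\sim e^{-\Sigma L/2}.
\end{equation}

\subsection{Variance of the functional}
For the noise, the Riemann--Lebesgue lemma gives
\begin{equation}\label{varWn}
V^W_n(z)=\frac{\sigma_n^2}{(2\pi)^3}\int\cos^2(T|k|)\hat\Phi(k)dk
=\sigma_n^2\big(\tfrac12\Phi(0)+o(1)\big).
\end{equation}

\begin{proposition}\label{varW}
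We have $V^W(0)\sim e^{-\Sigma L}\sigma_0^2\eta^{3-\delta}$. Moreover
$V^W(z)\lesssim\Lambda V^W(0)\mu/|z|$ for $|z|\ge\mu$. If $\delta\ge1$,
then $V^W(z)\gtrsim\Lambda V^W(0)$ for $|z|=1/k_0$.
\end{proposition}

Theorem \ref{theo} follows from \eqref{meanC}, \eqref{meanW},
\eqref{varWn} and the three propositions. For the localization of $V^W$,
recall that $\Lambda\sim1$ if $\delta<1$. For the total SNR, independence
gives $SNR_{tot}^{-2}=SNR^{-2}+SNR_n^{-2}$.

\section{Proofs}\label{proofs}
\subsection{Proof of Lemma \ref{tools}}
Pitt's inequality in $\Rm^3$ \cite{Beckner} states that
\begin{equation}\label{pitt}
\int|k|^{-a}|\hat f|^2dk\le C_a\int|x|^a|f|^2dx,\qquad0\le a<3.
\end{equation}
After a translation, this is (i).

In (ii), Plancherel's theorem handles $\xi\ge1$. For $\xi\le1$, use either
$|\tilde j|\le(1\wedge3T\xi)\|j\|_{L^1}$, or
$\tilde j=\xi\int J\cos(\xi\rho)d\rho$ together with $\xi^{2-\delta}\le1$.

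For (iii), write
$\langle j,\phi\rangle=\frac2\pi\int_0^\infty\tilde j\tilde\phi$. The
frequencies $\xi>M$ contribute $O(M^{-1}d\|\phi\|_{H^4})$, which is at most
half of the total for a large constant $M$. Apply Cauchy--Schwarz to the
rest.

For (iv), take $\phi=Y(\hat x)r^{\delta-2}\zeta(r)$, where
$0\le\zeta\le1$ is supported in $[T^{2/3},T/2]$, equals $1$ on
$[2T^{2/3},T/4]$, and satisfies $|\zeta'|\lesssim1/r$. Then
$\int K\phi\gtrsim d\Lambda$. By \eqref{pitt} with $a=2-\delta$,
\[
\int|k|^\delta|\hat\phi|^2dk\lesssim\int r^{2-\delta}|\nabla\phi|^2dx
\lesssim\Lambda,
\]
and Cauchy--Schwarz concludes.

\subsection{Proof of Lemma \ref{red}}
For $H\in C_c^\infty(\Rm)$, Fourier inversion gives
\[
\int_0^\infty\xi^2\int_\Rm\cos(\xi t)H(t)\,dt\,d\xi=-\pi H''(0).
\]
In \eqref{Q}, write $k=\xi\omega$ and replace $y$ by $y+t\omega$ with
$y\perp\omega$. This proves \eqref{local}.

Now $\rho=|x_\pm-z|$ satisfies $|y|^2=4(\rho^2-T^2)$, so $d\omega\,dy$
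gives mass $32\pi^2\rho\,d\rho$ to $[\rho,\rho+d\rho]$. By rotation
invariance,
\begin{equation}\label{image}
\text{the image of $d\omega\,dy$ under $x_+$ or $x_-$ is
$8\pi\rho^{-1}dx$ on $\{\rho\ge T\}$.}
\end{equation}

Let $z=0$. Both $Q_0$ and $\bu_B$ are invariant under $O(3)$, so we may
replace $\bu$ by its average over this group. Then $U=(P+\beta Z)/r$ with
$\beta=\omega\cdot x/r$. The points $x_\pm$ share the values $r=T+s$ and
$\beta=T/r$. Since $m'=8rX'/N^2$, \eqref{local} becomes
\begin{equation}\label{exact}
2TQ_0(\bu_B,\bu)=T\int_0^{h/8}\big[r\,mB_\omega(U_B,U)-m'U_BU\big]ds.
\end{equation}
We have $\partial_\omega r=\beta$ and
$\partial_\omega\beta=(1-\beta^2)/r$. So $r\partial_\omega^iU$ is a
combination of the derivatives of $P,Z$ of order at most $i$, with
coefficients polynomial in $(\beta,1/r)$, and it reduces to $(P+Z)^{(i)}$
at $(\beta,1/r)=(1,0)$. The distance to that point is $O(\eps(1+s))$. In
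particular, by \eqref{psi} and \eqref{ball},
\[
r\partial_\omega^iU_B=\psi^{(i)}(s)+O(\eps(1+s)w).
\]
The first term of \eqref{exact} thus has the form \eqref{oned}. Next,
$|\psi(s)|\lesssim sw$ and $\eps\le h$ give $|rU_B|\lesssim hw$ on
$[0,h/8]$. Hence $|m'rU_B|\lesssim w$, and the second term contributes
$O(\eps w)$ to $a_0$ and $b_0$.

Finally $q=-\beta^4m\,rU_B$, so the same bound gives $|q|+|q'|\lesssim w$.
Also $q(0)=(\Psi(0)-\Psi(2T))/(2T)$, where $|\Psi(0)|\sim1$ and
$\Psi(2T)=o(1)$.

\subsection{Proof of Proposition \ref{varC}}
Put $d=(\theta/\mu)^2$ and $\Gamma_0=\theta+d^2\Lambda$. Note that
$d^2\le\theta$.

\paragraph{The kernel.} By \eqref{born}, at $t=T$ and $r=T+s$,
\begin{equation}\label{out}
P_S+Z_S=\int_s^{T+s}\bar V(\rho)f_\rho(s)d\rho+\frac\Theta r,\qquad
f_\rho(s)=-F(\rho-s,\rho)=\frac{\psi'(s)-\psi'(2\rho-s)}2.
\end{equation}
By \eqref{F} and \eqref{born}, the $s$-derivatives of $P_S,Z_S,\Theta$ of
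order at most two consist of
\begin{enumerate}
\item[(a)] an integral $\int_0^{3T}\bar V(\rho)\,O(\rho\wedge1)\,d\rho$;
\item[(b)] point values $O(s\wedge1)\bar V(s)$, $O(1)\bar V(T+s)$ and
$O(1)\bar V(2T+s)$;
\item[(c)] in $Z_S''$ only, the term $-F(T,T+s)\bar V'(T+s)$.
\end{enumerate}
Insert them in \eqref{oned} and integrate (c), whose coefficient is $q$, by
parts. We get
\begin{equation}\label{kernel}
2TQ_0(\bu_B,\bu_S)=\int\rho\bar V(\rho)j(\rho)d\rho,\qquad
j=j_0+j_1+j_2+\tau\delta_T,
\end{equation}
with the following terms. The Dirac mass at $T$ is the boundary term, and
$|\tau|=\eps|q(0)F(T,T)|\sim\eps^2$. The function $j_0$ is the part
$\rho<T$ of what the integral in \eqref{out} contributes to
$\int mB(\psi,\cdot)$. Since $f_\rho(\rho)=0$ and
$f_\rho'(\rho)=\psi''(\rho)$, it is given by
\begin{equation}\label{j0}
\rho j_0(\rho)=\int_0^\rho mB(\psi,f_\rho)\,ds+(m\psi\psi'')(\rho),
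\qquad0<\rho<T.
\end{equation}
The function $j_1$ collects the terms (a) that come with $a_i$, $b_i$ or
$\Theta/r$. It is $O(\nu_*/(1+\rho))$ on $(0,3T)$. The remainder $j_2$
collects the other point values and the part $\rho>T$ of the integral in
\eqref{out}. It is a sum of functions carried by $\rho=s$, $T+s$ or $2T+s$,
with $0\le s\le h/8$, each bounded by $C\eps(w(s)+\int_s^hw)$.

By \eqref{var}, we must show that $\|j\|_S^2\sim\Gamma$.

\paragraph{The remainders.} By \eqref{w}, $\|j_2\|_{L^1}\lesssim\nu_*$ and
$\|j_2\|_{L^2}^2\lesssim\eps(1+\nu)\nu_*\lesssim\eps\theta$. Lemma
\ref{tools} (i) and (ii) give
\begin{equation}\label{rem}
[j_1+j_2]^2\lesssim\nu_*^2\Lambda+\eps\theta=o(\Gamma_0).
\end{equation}
Indeed $\nu_*^2\Lambda\lesssim\eps\theta$ if $\nu\le1$, and
$\nu_*\le2\eps\mu^2d$ if $\nu\ge1$.

\paragraph{Forward scattering.} Since $B(\psi,\psi')=\calE'$, the term
$\psi'(s)/2$ of $f_\rho$ contributes to $j_0$, for $\rho>1$, the function
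\[
j_f=\frac{\un_{1<\rho<T}}{2\rho}\int_0^\rho m\calE'ds
=-\frac{\un_{1<\rho<T}}{2\rho}\int_0^\infty
\big(\calE(0)-\calE(s\wedge\rho)\big)|m'(s)|\,ds.
\]
We claim that
\begin{equation}\label{E}
\calE(0)-\calE(s)\sim\mu^{-2}(s^2\wedge s\wedge\mu)^2,\qquad s>0.
\end{equation}
Let $\langle\cdot\rangle$ denote integration against
$d\gamma(\xi)d\gamma(\xi')$. Put $a=\xi+\xi'$, $b=\xi-\xi'$ and
$D(x)=1-2(1-\cos x)/x^2\sim x^2\wedge1$. The product formulas give
$4\calE(s)=\langle a^2\cos bs-b^2\cos as\rangle$, whence
\[
4(\calE(0)-\calE(s))=\langle a^2(1-\cos bs)-b^2(1-\cos as)\rangle
=\tfrac12s^2\langle a^2b^2(D(as)-D(bs))\rangle.
\]
Fix a compact interval $I$ on which $g>0$. We obtain lower bounds by
restricting $\xi,\xi'$ to $k_0+I/\mu$. We have
$\langle a^2b^2D(as)\rangle\sim\mu^{-2}(s^2\wedge1)$ and
$\langle a^2b^2D(bs)\rangle\lesssim s^2\mu^{-4}$. This proves \eqref{E} for
$s\le c\mu$ with $c$ small. For $s\ge c\mu$, it follows from
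$\langle b^2\rangle\lesssim\mu^{-2}$ and
\[
1\gtrsim\langle a^2(1-\cos bs)\rangle\gtrsim D(|I|s/\mu)\gtrsim1.
\]

The probability density $|m'|$ is carried by $[0,h]$ and has at least half
of its mass in $[ch,h]$. By \eqref{E}, $|\rho j_f|\lesssim d$, and
$-\rho j_f\sim d$ for $\mu\le\rho<T$. Lemma \ref{tools} (i) and (iv) yield
\begin{equation}\label{jf}
[j_f]^2\lesssim d^2\Lambda,\qquad\text{and}\qquad
[j_f]^2\sim d^2\Lambda\quad\text{if }\delta\ge1.
\end{equation}

\paragraph{Scattering near the source.} We show that
\begin{equation}\label{jb}
[j_0-j_f]^2\lesssim\theta.
\end{equation}
For $\rho\le1$, \eqref{F} gives $B(\psi,f_\rho)=O(\rho)$, so
$|j_0|\lesssim h\wedge1$. For $\rho>1$, the last term of \eqref{j0}
contributes $O(\un_{\rho<h}\,w/\rho)$ to $j_0$. By Lemma \ref{tools} (i),
both pieces have $[\,\cdot\,]^2\lesssim\theta$. What remains is a sum over
$i=1,2,3$ of terms
\[
\int_0^hO(w(s))\,j_{s,i}(\rho)\,ds,\qquad
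j_{s,i}(\rho)=\un_{1\vee s<\rho<T}\,\frac{\psi^{(i)}(2\rho-s)}\rho,
\]
where the factor $O(w(s))$ does not depend on $\rho$. Both $j_{s,i}$ and,
after one integration by parts, $\int_\rho^\infty j_{s,i}$ are
$O(1/(1+s+\rho))$. By Lemma \ref{tools} (ii),
$[j_{s,i}]\lesssim(1+s)^{-1/2}$. Since
$\int_0^hw(1+s)^{-1/2}ds\lesssim\sqrt\theta$, Minkowski's inequality proves
\eqref{jb}.

Thus $[j_0]^2\lesssim\Gamma_0$. As $j_0$ does not depend on $\delta$, the
case $\delta=0$ also gives $\|j_0\|_{L^2}^2\lesssim\theta$.

\paragraph{The lower bound.} If $\psi$ were $\sin k_0s$, then
$B(\psi,f_\rho)$ would equal $-k_0^3\sin2k_0\rho$ for all $s$. Let
$\calM(\rho)=\int_0^\rho m\sim\rho\wedge h$, and note that
$m(\rho)\le\calM(\rho)/\rho$. Then \eqref{psi} and \eqref{j0} give
\[
\rho j_0(\rho)=-\calM(\rho)\big[A^2k_0^3\sin2k_0\rho
+O(\rho/\mu+1/\rho)\big],\qquad1\le\rho<T.
\]
Let $\rho_0=C_1+\nu/C_1$, with $C_1$ a large constant and $C_0\ge C_1^2$.
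On $[\rho_0,2\rho_0]$ the error in the bracket is $O(1/C_1)$. Fix a nonzero
$\zeta\in C_c^\infty(1,2)$ with $\zeta\ge0$, and take
$\phi=\zeta(\rho/\rho_0)\sin2k_0\rho$. Then
\[
|\langle j_0,\phi\rangle|\gtrsim\rho_0\wedge h\gtrsim\nu,\qquad
\|\phi\|_{H^4}^2\lesssim1+\nu.
\]
By Lemma \ref{tools} (iii), $[j_0]_M^2\gtrsim\theta$ for a constant $M$. It
follows from \eqref{norms} and \eqref{jb} that
$[j_f]\lesssim[j_0]_M+\sqrt\theta\lesssim[j_0]_M$. Therefore
$[j_0]_M^2\gtrsim\Gamma_0$: this follows from \eqref{jf} if $\delta\ge1$,
and from $\Gamma_0\sim\theta$ if $\delta<1$.

\paragraph{The Dirac mass.} We have
\[
\|\tau\delta_T\|_S^2=4\pi\tau^2\int_0^\infty
S(\eta\xi)\,\xi^{-\delta}\sin^2(T\xi)\,d\xi\sim\eps^4\Lambda_\eta,
\]
as one sees by splitting the integral at $\eps$ and $1/\eta$. Similarly
$[\tau\delta_T]_M^2\lesssim\eps^4\Lambda=o(\theta)$. With \eqref{rem} and
the bounds on $j_0$, this gives
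\[
\|j\|_S^2\gtrsim[j]_M^2\gtrsim\Gamma_0\gtrsim\|j-\tau\delta_T\|_S^2.
\]
The triangle inequality now yields
$\|j\|_S^2\sim\Gamma_0+\|\tau\delta_T\|_S^2\sim\Gamma$.

\subsection{Proof of Proposition \ref{varCn}}
Let $|z|\le T/2$. In \eqref{local}, the points $x_\pm$ lie in the shell
$\calA=\{T\le|x-z|\le T+h/8\}$, on which $|x|\ge T/2$. So $Q_z(\bu_B,\bn)$
is an integral of derivatives of $\bn$ at $x_+$, with coefficients
$O(\eps w(|x_-|-T))$. The covariances of these derivatives are
$O((1+|x-x'|)^{-4})$. Expand the square, bound one of the two factors $w$
by $1$, and use \eqref{image}:
\[
\E\{Q_z(\bu_B,\bn)^2\}\lesssim\eps^4\int_\calA w(|x|-T)dx\;
\sup_x\int_\calA\frac{dx'}{(1+|x-x'|)^4}.
\]
The last integrand has a bounded integral over $\Rm^3$ and over any sphere,
so the supremum is $O(1\wedge h)$. The first integral is $O(T^2\nu)$ if
$z=0$, and $O(T^2h\mu/|z|)$ otherwise, by \eqref{bip}. Since
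$(1\wedge h)\nu=\theta$ and $h\mu=\nu(\mu\vee h)$, the right side is
$O(\eps^2\theta)$ and $O(\eps^2\theta(\mu\vee h)/|z|)$ respectively.

It remains to bound $V^C_n(0)$ from below. By invariance under $-I\in O(3)$,
the distribution $Q_0(\bu_B,\cdot)$ has an even pressure component and odd
velocity components. As $\Phi$ is even, the pressure and velocity noises
give uncorrelated contributions, and we keep only the first. Let
$\langle j,P\rangle$ be the right side of \eqref{oned} with $Z=0$. As in
\eqref{var},
\[
\E\{Q_0(\bu_B,\bn)^2\}\gtrsim\eps^2\int_0^\infty\hat\Phi(\xi)
|\tilde j(\xi)|^2d\xi.
\]
The coefficients of $P,P',P''$ in \eqref{oned} are $O(w)$. Their $L^1$
norms and their squared $L^2$ norms are therefore $O(\nu)$, which gives
$\int(1+\xi)^{-6}|\tilde j|^2\lesssim\nu^2\wedge\nu=\theta$.

We test $j$ against the pulse itself. Let
$\phi(T+s)=\psi(s)\chi(s/(1+h))$, where $\chi\in C_c^\infty(-1/4,1/4)$
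equals $1$ on $[0,1/8]$. Then $\|\phi\|_{H^4}^2\lesssim1+\nu$ and
$\langle j,\phi\rangle=2\int m\calE+O(\nu_*)\sim\nu$. Lemma \ref{tools}
(iii) and $\hat\Phi>0$ give $\int\hat\Phi|\tilde j|^2\gtrsim\theta$.

\subsection{Proof of Proposition \ref{varW}}
By Duhamel's formula,
$p_S(T)=-\int_0^TG_{T-t}*(V(\cdot/\eta)\,\partial_t^2p_B(t))dt$. The
identity
\[
2\cos(T|k|)\sin((T-t)|k|)=\sin((2T-t)|k|)-\sin(t|k|)
\]
shows that the WB functional turns $-G_{T-t}$ into
$\frac12(G_t-G_{2T-t})$. So the medium contributes
$e^{-\Sigma L/2}\sigma_0\int V(x/\eta)K_z(x)dx$ to $I^W(z)$, where
\begin{equation}\label{Kz}
K_z=\un_{\rho<2T}\,\sgn(T-\rho)\,
\frac{\psi''(r-t)+\psi''(r+t)}{16\pi r\rho},\qquad t=T-|T-\rho|,
\end{equation}
with $r=|x|$ and $\rho=|x-z|$.

\paragraph{At the source.} The kernel $K_0$ is radial, with
\[
j(\rho)=\un_{\rho<T}\,\frac{\psi''(2\rho)}{4\rho}
-\un_{T<\rho<2T}\,\frac{\psi''(2\rho-2T)+\psi''(2T)}{4\rho}.
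\]
We have $\psi''(0)=0$ and $\psi''(2T)=O(\eps)$. Hence $j$ and, after one
integration by parts, $\int_\rho^\infty j$ are $O(1/(1+\rho))$. Lemma
\ref{tools} (ii) gives $[j]\lesssim1$. By \eqref{var},
$V^W(0)\lesssim e^{-\Sigma L}\sigma_0^2\eta^{3-\delta}$, which already
contradicts \cite[Theorem 2.1]{BPR}.

On $[1,2]$ we have $4\rho j=-Ak_0^2\sin2k_0\rho+o(1)$. Lemma \ref{tools}
(iii), with $\phi=\zeta(\rho)\sin2k_0\rho$ and $0\le\zeta\in
C_c^\infty(1,2)$, gives $[j]_M\gtrsim1$. This is the matching lower bound.

\paragraph{Far from the source.} Let $|z|\ge\mu$, $a=r\wedge\rho$ and
$b=r\vee\rho$. Cut $K_z$ along the plane $r=\rho$, and apply Lemma
\ref{tools} (i) to each half, centered at the nearer of $0$ and $z$. Since
$|K_z|\lesssim w(r-t)/(r\rho)$, \eqref{bip} gives
\[
[K_z]^2\lesssim\frac1{|z|}\iint\frac{a^{\delta-1}}b\,w(r-t)^2dr\,d\rho
\lesssim\frac1{|z|}\int_0^{2T}\frac{a^{\delta-1}(a\wedge\mu)}{1+a}\,da
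\lesssim\frac{\mu\Lambda}{|z|}.
\]
Here we used that $b\gtrsim1+a$, and that for fixed $a$ the variable $b$
stays in an interval of length $2a$.

\paragraph{Close to the source.} Let $\delta\ge1$ and $|z|=1/k_0$. For
$T^{2/3}\le r\le T/2$ we have $r-t=\hat x\cdot z+o(1)$, so \eqref{psi} and
\eqref{Kz} give
\[
16\pi r^2K_z=-Ak_0^2\sin(\hat x\cdot\hat z)+o(1).
\]
Lemma \ref{tools} (iv) with $Y(\omega)=-\omega\cdot\hat z$ yields
$[K_z]^2\gtrsim\Lambda$. On the other hand,
$\|K_z\|_{L^2}^2\lesssim\int(r\rho)^{-2}dx\lesssim1=o(\Lambda)$. So
$\|K_z\|_S^2\gtrsim\Lambda$ by \eqref{norms}, which completes the proof.

\section{Conclusion}\label{conc}
With an isotropic source and a full aperture, the stability of both
functionals at the source is a one-dimensional problem. Solving it corrects
the theorem of \cite{BPR} in two main ways. The homogenization factor
$(\ell_c/\lambda)^{3-\delta}$ appears for both functionals. Also, the gain
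of the CB functional comes from averaging over the depth $\nu$ of the
pulse. It equals $\sqrt{1+\nu}$ against the noise, and also against the
medium when $\delta<1$ and $\eta\ge\eps^2$, since then $\Gamma\sim\theta$.
The size of $V^C$ away from the source, the sharp localization of $V^C_n$
for $h\gg\mu$, and the effect of a finite detector are not settled here.

\end{document}
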